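\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}
\pagestyle{plain}

\title{Invariant theory and the finite presentation of orbifold vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cV$ be a simple, finitely generated, conical vertex superalgebra, and let $G$ be a reductive group of grading-preserving automorphisms. We prove that the orbifold $\cV^G$ is finitely presented if and only if $\cV$ is. This is the vertex algebra analogue of Hilbert's theorem on the relations in an invariant ring. The proof combines Weyl's polarization theorem with a differential equation whose coefficients are modes of finitely many invariant fields. It follows that all reductive orbifolds of free field algebras, of universal affine vertex algebras at nonzero level, and of simple quasi-lisse vertex algebras are finitely presented, as are the affine cosets of $\cW$-algebras at generic level.
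\end{abstract}

\maketitle

\section{Introduction}

Hilbert proved that the invariant ring of a finite-dimensional representation of a reductive group has finitely many generators and finitely many relations. The invariant rings which arise as classical limits of orbifold and coset vertex algebras typically have infinitely many of each. De Boer, Feh\'er and Honecker \cite{BFH} observed in examples that the quantum theory behaves better. After normal ordering, some classical relations eliminate all but finitely many generators, and the others survive as null fields.

The basic example is $\cW_{1+\infty,-n}$, which Kac and Radul \cite{KR} identified with the $GL_n$-orbifold of the rank $n$ $\beta\gamma$-system. Linshaw \cite{LI} established both halves of Hilbert's theorem in a form adapted to this algebra. He showed that it is strongly generated by $n^2+2n$ fields. He also showed that its ideal of relations, inside the vacuum module of the Lie algebra of differential operators on the circle, is generated by one singular vector.

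The statement about generators has since been extended very far. It holds for reductive orbifolds of free field algebras \cite{LII,LIII}, and for orbifolds and cosets of affine and $\cW$-algebras at generic level \cite{CLI,CLII}. Recently Riesen \cite{Ri} proved it for finite group orbifolds of all simple, strongly finitely generated conical vertex algebras. The statement about relations has been obtained for special free field orbifolds by classical groups, as in \cite{LI,LIV}, but we know of no general result. It does not follow formally from finite generation, since Hilbert's basis theorem fails for vertex algebras, even commutative ones \cite{D}.

In this paper we prove the statement about relations for every reductive group, with no free field or genericity assumption. Our main result, Theorem \ref{main}, includes the following.

\smallskip
\noindent{\it Let $\cV$ be a simple, finitely generated, conical vertex superalgebra, and let $G$ be a reductive group of grading-preserving automorphisms. Then $\cV^G$ is finitely generated, and it is finitely presented if and only if $\cV$ is finitely presented.}
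\smallskip

Simplicity is used only to ensure that the generators have nondegenerate two-point functions. The theorem therefore also covers non-simple algebras such as $V^k(\mathfrak{g})$ at the critical level. Some such hypothesis is needed, since a $\mathbb{Z}/2\mathbb{Z}$-orbifold of a free commutative vertex algebra need not be finitely generated \cite{D}. Whenever a finitely presented orbifold has a finite strong generating set, all null fields among these generators are consequences of finitely many. We neither use nor prove strong finite generation in the main theorem.

Classical invariant theory presents $\cV^G$ by finitely many power series of generators, the invariant products $u_1(z_1)\cdots u_n(z_n)1$, subject to finitely many power series of relations. The problem is to pass from finitely many series to finitely many coefficients. We do this in two steps.
\begin{itemize}
\item An invariant bilocal field $\sum_\alpha u_\alpha(y)a^\alpha(x)$ can annihilate a constituent $u(z)$ at $x=z$ and recreate it at $y$. This gives a differential equation in each variable $z_j$ which involves only finitely many fields of $\cV^G$. Every generating series, and every series of relations, is therefore determined by finitely many coefficients.
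\item These equations are highly overdetermined. We show that their consistency to all orders follows from finitely many identities in $\cV^G$. They can then be solved in a finitely presented vertex algebra $\cA$, and the solutions exhibit $\cV^G$ as a retract of $\cA$.
\end{itemize}

The idea of using modes of quadratic invariants to move derivatives from one relation to the next comes from \cite{LI}. There these modes span a Lie algebra which preserves the polynomial degree. Neither property holds for general $\cV$, and the differential equation takes their place. The second step is similar in spirit to the recursive construction of Virasoro intertwining operators in \cite{BDIZ}. The use of simplicity is parallel to the Montgomery--Small theorem on fixed rings of simple rings \cite{MS}.

\section{Vertex algebras}

We work over $\C$, and ``vertex algebra'' means vertex superalgebra. Signs given by the Koszul rule are suppressed. We write $Y(a,x)=a(x)=\sum_m a_{(m)}x^{-m-1}$, and $\partial$ for the translation operator. A series is {\it regular} in $x$ if it has no negative powers of $x$.

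We recall some consequences of the Jacobi identity \cite{LL}. If $f$ is a polynomial and $f(x)a(x)b$ is regular, then for every vector $v$,
\begin{equation}\label{loc}
\begin{gathered}
f(x-x')[a(x),b(x')]=0,\\
f(x-x')a(x)b(x')v\big|_{x=x'+x_0}=Y\big(f(x_0)a(x_0)b,x'\big)v .
\end{gathered}
\end{equation}
This remains true if $a$ and $b$ are power series in further variables, $f$ is a polynomial in them, and we work modulo monomials in these variables. We also have the skew-symmetry $a(x)b=e^{x\partial}b(-x)a$.

Let $U$ be a finite-dimensional super vector space and $N$ a positive even integer. The {\it free vertex algebra} $\cF(U,N)$ is the universal vertex algebra generated by $U$ in which $u_{(m)}u'=0$ for all $u,u'\in U$ and $m\geq N$ \cite{Ro}. Every finitely generated vertex algebra is a quotient of one of these. A vertex algebra is {\it finitely presented} if it is the quotient of some $\cF(U,N)$ by a finitely generated ideal.

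\begin{lemma}\label{retract} Let $\pi:\cA\rightarrow\cB$ be a surjective homomorphism, with $\cA$ finitely generated. If $\pi$ has a homomorphic section, or if $\cB$ is finitely presented, then $\ker\pi$ is a finitely generated ideal.\end{lemma}

\begin{proof} If $\theta$ is a section, $\ker\pi$ is generated by the elements $g-\theta\pi(g)$, where $g$ runs over the generators of $\cA$. If $\cB$ is finitely presented, lift its generators to $\cA$. Only finitely many of their nonnegative products are nonzero. After dividing $\cA$ by finitely many elements of $\ker\pi$, the lifts therefore satisfy the locality bound and the relations of $\cB$, and $\pi$ acquires a section. \end{proof}

In particular, a retract of a finitely presented vertex algebra is finitely presented, and the property does not depend on the choice of generators.

Let $G$ be a reductive algebraic group, possibly disconnected. A {\it $G$-vertex algebra} is a vertex algebra with a rational action of $G$ by automorphisms.

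\begin{defn}\label{nondeg} A $G$-vertex algebra $\cV$ is {\it nondegenerate} if it is generated by finite-dimensional $G$-submodules $U_1,\dots,U_r$ with the following property. For each $i$ there are a finite-dimensional $G$-submodule $U_i^\vee\subset\cV$, an integer $\nu_i\geq1$, and a perfect pairing $\langle\ ,\ \rangle$ between $U_i$ and $U_i^\vee$, such that for $u\in U_i$ and $a\in U_i^\vee$,
$$u_{(\nu_i-1)}a=\langle u,a\rangle 1,\qquad u_{(m)}a=0\ \text{ for } m\geq\nu_i .$$\end{defn}

We call $\cV$ {\it conical} if it has a weight grading $\cV=\bigoplus_{\Delta\in\frac12\mathbb{Z}_{\geq0}}\cV_\Delta$ with $\cV_0=\C$ and $\dim\cV_\Delta<\infty$.

\begin{lemma}\label{simple} A simple, finitely generated, conical $G$-vertex algebra, on which $G$ preserves the grading, is nondegenerate.\end{lemma}

\begin{proof} Take for the $U_i$ finitely many spaces $\cV_\Delta$, $\Delta>0$, which generate $\cV$. For $\Delta+\Delta'\in\mathbb{Z}$, define a pairing of $\cV_\Delta$ with $\cV_{\Delta'}$ by $u_{(\Delta+\Delta'-1)}a=\langle u,a\rangle1$. All higher products vanish for reasons of weight.

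The ideal generated by $u$ is spanned by the elements $\partial^k(a_{(m)}u)$. By skew-symmetry, its component of weight zero is spanned by the vectors $\langle u,a\rangle1$. Since $\cV$ is simple, each nonzero $u\in\cV_\Delta$ pairs nontrivially with some $a$. Moreover $\langle u,\partial a\rangle=(\Delta+\Delta')\langle u,a\rangle$, so the kernel of the pairing in $\cV_\Delta$ decreases as $\Delta'$ increases. It is therefore zero for large $\Delta'$. By complete reducibility, $\cV_{\Delta'}$ then contains a $G$-submodule in perfect duality with $\cV_\Delta$. \end{proof}

\section{Free vertex algebras and classical invariant theory}

Fix a finite-dimensional $G$-module $U$ and a positive even integer $N$, and let $\cF=\cF(U,N)$. For $t=u_1\otimes\cdots\otimes u_n\in U^{\otimes n}$, define
$$\Phi(t;z)=\prod_{i<j}(z_i-z_j)^N\ u_1(z_1)\cdots u_n(z_n)1 .$$
We extend this linearly in $t$, and call $n=|t|$ the {\it size} of $t$. By locality, $\Phi(t;z)$ is unchanged when the factors of $t$ and the variables are permuted simultaneously. We call this property {\it symmetry}. It implies that $\Phi(t;z)\in\cF[[z_1,\dots,z_n]]$. Translation covariance and associativity give
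\begin{equation}\label{transl} \partial\Phi(t;z)=\sum_i\partial_{z_i}\Phi(t;z),\end{equation}
\begin{equation}\label{prod} \prod_{i,j}(x+z_i-w_j)^N\ Y\big(\Phi(t;z),x\big)\Phi(t';w)=\Phi(t\otimes t';x+z,w).\end{equation}
The polynomial on the left is invertible in $\C((x))[[z,w]]$. Hence the coefficients of the series $\Phi$ span a subalgebra, which is all of $\cF$.

Let $\Sym(U[\partial])$ be the free commutative vertex algebra on $U$, and write $\bar u(z)=e^{z\partial}u$ in it. The next lemma is a form of Roitman's description of $\cF$ \cite{Ro}.

\begin{lemma}\label{free} There is a $G$-equivariant linear isomorphism $\Sym(U[\partial])\rightarrow\cF$ which takes $\bar u_1(z_1)\cdots\bar u_n(z_n)$ to $\Phi(u_1\otimes\cdots\otimes u_n;z)$.\end{lemma}

\begin{proof} The map is well defined by symmetry, and we have seen that it is onto. Let $V_{\mathbb{Z}\alpha}$ be the lattice vertex algebra with $(\alpha,\alpha)=-N$. There is a homomorphism $\cF\rightarrow V_{\mathbb{Z}\alpha}\otimes\Sym(U[\partial])$ with $u\mapsto e^\alpha\otimes u$. It takes $\Phi(t;z)$ to
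$$\exp\Big(\sum_{k\geq1}\sum_i\alpha_{(-k)}z_i^k/k\Big)e^{n\alpha}\otimes\bar u_1(z_1)\cdots\bar u_n(z_n).$$
Taking the coefficient of $e^{n\alpha}$ in the first factor gives a left inverse. \end{proof}

Thus $\cF^G$ is linearly isomorphic to the classical invariant ring
$$R=\bigoplus_{n\geq0}R_n=\Sym(U[\partial])^G,$$
which we grade by polynomial degree. The space $R_n$ is spanned by the coefficients of $\Phi(t;z)$ for $t\in(U^{\otimes n})^G$. The following lemma is Weyl's polarization argument \cite{W}. For its application to relations, see Snowden \cite{S}.

\begin{lemma}\label{weyl} Let $X$ be a finite-dimensional $G$-module. The following hold for all sufficiently large $n_1$.
\begin{enumerate}
\item $R$ is the quotient of $\Sym(R_1\oplus\cdots\oplus R_{n_1})$ by the relations $a\cdot b=ab$, for $\deg a+\deg b\leq n_1$.
\item The $R$-module $(\Sym(U[\partial])\otimes X)^G$ is generated in degrees at most $n_1$.
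\end{enumerate}\end{lemma}

\begin{proof} Replace $\C[\partial]$ by a variable super vector space $E$, so that all these spaces become sums of Schur functors $S_\lambda(E)$. Let $\dim U=(d_0|d_1)$. By the Cauchy formula, only partitions with $\lambda_{d_0+1}\leq d_1$ occur in $\Sym(U\otimes E)$. For these, $S_\lambda(\C^{d_0|d_1})\neq0$. Hilbert's theorem for $E=\C^{d_0|d_1}$ therefore bounds the degrees of generators of $R$, say by $n_0$, and also of the module in (2).

Let $P=R_1\oplus\cdots\oplus R_{n_0}$. The space $\mathrm{Tor}_1^{\Sym P}(R,\C)$ of minimal relations is a subquotient of $P\otimes R$, by the Koszul complex. It involves only partitions with $\lambda_{d_0+n_0+1}\leq d_1$, so it is detected on $E=\C^{d_0+n_0|d_1}$. For this $E$ the ring $\Sym P$ is noetherian, so the relations have bounded degree. Any $n_1$ exceeding these bounds will do. \end{proof}

\begin{lemma}\label{glue} Let $n_*\geq n_1$, and let $\cA$ be a vertex algebra. Suppose that for all invariant tensors $t$ of size at most $n_*$ we have series $\tilde\Phi(t;z)$ with coefficients in $\cA$. Assume that they are linear in $t$, symmetric, satisfy (\ref{transl}), and give the vacuum for the empty tensor. Assume also that each series
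\begin{equation}\label{defw} W(t,t';x)=\prod_{i,j}(x+z_i-w_j)^N\ Y\big(\tilde\Phi(t;z),x\big)\tilde\Phi(t';w)\end{equation}
is regular in $x$, and that $W(t,t';0)=\tilde\Phi(t\otimes t';z,w)$ whenever $|t|+|t'|\leq n_*$. Then there is a homomorphism $\theta:\cF^G\rightarrow\cA$ taking $\Phi(t;z)$ to $\tilde\Phi(t;z)$ for $|t|\leq n_*$.\end{lemma}

\begin{proof} For invariant tensors $t_1,\dots,t_k$ of size at most $n_*$, consider
$$\prod_{a<b}\prod_{i,j}(x_a+z^a_i-x_b-z^b_j)^N\ Y\big(\tilde\Phi(t_1;z^1),x_1\big)\cdots Y\big(\tilde\Phi(t_k;z^k),x_k\big)1 .$$
By (\ref{loc}) it is symmetric in the $k$ factors, hence regular in every $x_a$. By (\ref{transl}) it depends only on the sums $x_a+z_i^a$. Its values at $x=0$ define a linear map $\Sym(R_1\oplus\cdots\oplus R_{n_*})\rightarrow\cA$. If $|t_{k-1}|+|t_k|\leq n_*$, the last two factors can be replaced by the single factor $t_{k-1}\otimes t_k$. By Lemma \ref{weyl}, the map descends to a linear map $\theta$ on $R\cong\cF^G$.

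By construction, the series $\theta\Phi$ satisfy (\ref{prod}) whenever $|t|\leq n_*$ and $t'$ is a tensor product of invariants of size at most $n_*$. Hence $\theta(a_{(m)}v)=\theta(a)_{(m)}\theta(v)$ for all $m$, all $v\in\cF^G$, and all $a\in R_n$ with $n\leq n_*$. The elements $a$ with this property form a subalgebra. By (\ref{prod}) and Lemma \ref{weyl}, the spaces $R_n$ with $n\leq n_1$ generate $\cF^G$. So $\theta$ is a homomorphism. \end{proof}

Now let $J\subset\cF$ be the ideal generated by a finite-dimensional $G$-submodule $X$. Write the elements of $X$, linearly and equivariantly, as sums of coefficients of monomials $w^\alpha$ in series $\Phi(t';w)$. Choose positive integers $n'$ and $c$ so that $|t'|\leq n'$ and all exponents $\alpha_l$ are less than $c$. Put $e=n'(N+c)$. For $t=u_1\otimes\cdots\otimes u_n$ and $\xi\in X$, define
$$\Omega(t\otimes\xi;z)=\prod_jz_j^e\prod_{i<j}(z_i-z_j)^N\ u_1(z_1)\cdots u_n(z_n)\xi .$$
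This is a sum of coefficients of monomials $w^\alpha$ in the series
\begin{equation}\label{omega} \prod_j\frac{z_j^e}{\prod_l(z_j-w_l)^N}\ \Phi(t\otimes t';z,w).\end{equation}
Modulo the $w_l^c$, each fraction is a monic polynomial in $z_j$. So $\Omega$ is a symmetric power series.

\begin{lemma}\label{ideal} The ideal $J^G$ of $\cF^G$ is generated by the coefficients of $\Omega(\tau;z)$, for $\tau\in(U^{\otimes n}\otimes X)^G$ and $n\leq n_1$.\end{lemma}

\begin{proof} The coefficients of all the series $\Omega$ span the $\cF$-submodule $J_0$ generated by $X$, and $J=\C[\partial]J_0$. Taking coefficients gives an equivariant surjection $\Sym(U[\partial])\otimes X\rightarrow J_0$. By reductivity and Lemma \ref{weyl}(2), $J_0^G$ is spanned by the coefficients of $\Omega(t\otimes\tau)$, with $t$ and $\tau$ invariant and $\tau$ as in the statement. Associativity gives
$$\Omega(t\otimes\tau;x+z,z')=\prod_i(x+z_i)^e\prod_{i,j}(x+z_i-z_j')^N\ Y\big(\Phi(t;z),x\big)\Omega(\tau;z'),$$
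and the claim follows. \end{proof}

\section{The transport equation}

Let $\cV$ be a nondegenerate $G$-vertex algebra, and let $U=\bigoplus_iU_i$. We say that elements of $U_i$ have {\it type} $i$. Choose an even integer $N\geq\max\nu_i$ which is a locality bound for the sum of all the $U_i$ and $U_i^\vee$. Then $\cV$ is a quotient of $\cF(U,N)$, and we use the same notation $\Phi$ in $\cV$. Fix a positive integer $d_*$, to be chosen later, and put
$$L=8N+4d_*+2,\qquad K=9L .$$

For each type $i$, take dual bases $u_\alpha$ of $U_i$ and $a^\alpha$ of $U_i^\vee$, and define
$$q^i(s)=\sum_{l\geq0}q^i_ls^l=s^{\nu_i}\sum_\alpha u_\alpha(s)a^\alpha\ \in\cV^G[[s]].$$
This series is even. Its field is
$$Q^i(x,y)=Y\big(q^i(y-x),x\big)=(y-x)^{\nu_i}\sum_\alpha u_\alpha(y)a^\alpha(x).$$
We always regard $Q^i(x,y)$ as a series in $x^{\pm1}$ and $s=y-x$, and we always reduce it modulo $s^K$. Similarly $s'=y'-x'$. When only one type is involved we drop the index $i$, and we put $\mu=N+\nu$.

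In $\cV$, the operator $(z-x)^\nu u(z)a(x)$ becomes the scalar $\langle u,a\rangle$ at $x=z$. Together with locality, this gives the following identities, where
$$\kappa=(x-x')^N(y-y')^N(y'-x)^\nu(y-x')^\nu .$$
Modulo $(s^K,s'^K)$, we have
\begin{gather}
(x-x')^N(x-y')^N(y-x')^N(y-y')^N\,[Q^i(x,y),Q^{i'}(x',y')]=0,\label{qi}\\
\kappa\,[Q(x,y),Q(x',y')]=0 .\label{qii}
\end{gather}
Modulo $(s,s')^K$, we have
\begin{equation}\label{qiii} \kappa\,Q(x,y)Q(x',y')\big|_{x=y'}=(y-y')^\mu(y'-x')^\mu\,Q(x',y).\end{equation}

A {\it transport system} in a vertex algebra $\cA$ is a collection of even elements $q^i_l$, $l<K$, satisfying (\ref{qi})--(\ref{qiii}). By (\ref{loc}), it suffices to check the corresponding statements with $x'=0$, applied to the vacuum: regularity in $x$, and the value at $x=s'$. These are linear identities among the $q_l^i$ and their products $\cdot_{(m)}\cdot$ with $m\geq-K$.

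Fix a type. Let $\Lambda$ be a commutative $\C$-algebra, and let $M$ be a $\Lambda$-module with $\Lambda$-linear operators $(q_l)_{(m)}$, so that $Q(x,y)$ acts on $M$. Let $p\in\Lambda[x]$ be monic of degree at most $d_*$. For $\Psi(z)\in M[[z]]$, define
$$H_\Psi(x,y,z)=(z-x)^\nu(y-z)^Np(x)p(y)\,Q(x,y)\Psi(z).$$
Let $T_\Psi(z,y)$ be the result of discarding the negative powers of $x$ and then setting $x=z$. Finally, put
$$\varpi(z,y)=(y-z)^\mu p(z)^2 .$$
As a polynomial in $z$, $\varpi$ has leading coefficient $\pm1$ and degree $D=\mu+2\deg p$. Our choice of $L$ gives
\begin{equation}\label{sizeofl} L\geq2\mu+2D+2 .\end{equation}

\begin{defn} The series $\Psi$ is {\it $p$-movable to order $m$} if $H_\Psi$ is regular in $x$ modulo $(z^m,s^K)$, and
\begin{equation}\label{transport} T_\Psi(z,y)\equiv\varpi(z,y)\Psi(y)\mod (z^m,s^L).\end{equation}
It is {\it $p$-movable} if this holds for all $m$.\end{defn}

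For a series in several variables, we apply this definition to one variable at a time, and absorb the others into $\Lambda$ and $M$. We write $p_j(x)=\prod_{l\neq j}(x-z_l)^N$.

\begin{lemma}\label{model} Let $t\in U_{i_1}\otimes\cdots\otimes U_{i_n}$, with $nN\leq d_*$. In $\cV$, the series $\Phi=\Phi(t;z)$ is $p_j$-movable in $z_j$ with respect to the type $i_j$, for each $j$. Moreover, for every type $i$ the series
\begin{equation}\label{alltypes} \prod_l(x-z_l)^N(y-z_l)^N\ Q^i(x,y)\Phi\end{equation}
is regular in $x$.\end{lemma}

\begin{proof} Both $H_\Phi$ and (\ref{alltypes}) are sums of products $u_\alpha(y)a^\alpha(x)u_1(z_1)\cdots u_n(z_n)1$ with all poles cleared, so they are regular. At $x=z_j$, the pair $a^\alpha(x)u_j(z_j)$ in $H_\Phi$ is replaced by $\langle u_j,a^\alpha\rangle$. Summing over $\alpha$ replaces $u_j(z_j)$ by $u_j(y)$. The remaining polynomial factors are those of $\Phi$ with $y$ in place of $z_j$, multiplied by $(y-z_j)^\mu p_j(z_j)^2$. \end{proof}

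We will often use the following observation: a series in $y=z+s$ which vanishes modulo $(z^a,s^b)$, with $a,b\geq1$, vanishes modulo $y^{a+b-1}$.

\begin{lemma}\label{unique} A $p$-movable series which vanishes modulo $z^L$ is zero. A series in $z_1,\dots,z_n$ which is movable in each variable, and which vanishes modulo $(z_1^L,\dots,z_n^L)$, is zero.\end{lemma}

\begin{proof} Suppose that $\Psi\equiv0$ modulo $z^m$, where $m\geq L$. Then $T_\Psi\equiv0$ modulo $z^m$. Differentiating (\ref{transport}) $D$ times in $z$, with $y$ fixed, gives $\Psi(y)\equiv0$ modulo $(z^{m-D},s^{L-D})$. By (\ref{sizeofl}), $\Psi$ vanishes modulo $z^{m+1}$. This proves the first statement. For the second, apply the first to $z_1,z_2,\dots$ in turn, working at the $j$th step modulo $(z_{j+1}^L,\dots,z_n^L)$. \end{proof}

\begin{lemma}\label{stable} Let $\Lambda\rightarrow\Lambda'$ be a ring homomorphism, $M'$ a $\Lambda'$-module on which $Q$ acts, and $b:M\rightarrow M'$ a $\Lambda$-linear map. Let $p'\in\Lambda'[x]$ be monic, with $\deg pp'\leq d_*$, and suppose that
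$$p'(x)p'(y)\big(Q(x,y)b-bQ(x,y)\big)=0 .$$
If $\Psi$ is $p$-movable, then $p'(z)b\Psi(z)$ is $pp'$-movable.\end{lemma}

\begin{proof} The series $H$ attached to $p'(z)b\Psi(z)$ and $pp'$ is $p'(x)p'(y)p'(z)\,bH_\Psi$. It is regular, and its value at $x=z$ is $\varpi(z,y)p'(z)^2\cdot p'(y)b\Psi(y)$ modulo $s^L$. \end{proof}

The case $p'=1$ shows that movability is preserved by passing to quotients, and by substitutions in the other variables. It is also preserved by taking coefficients in variables which do not occur in $p$.

The next lemma is the main step of the paper.

\begin{lemma}\label{extend} Let $\cA$ be a vertex algebra with a transport system. Let $\Lambda=\C[w_1,\dots,w_k]$, and let $M$ be the quotient of $\cA[[w_1,\dots,w_k]]$ by an ideal of monomials. If $\Psi\in M[[z]]$ is $p$-movable to order $m>4L$, then there is a $p$-movable series congruent to $\Psi$ modulo $z^{m-2L}$.\end{lemma}

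\begin{proof} It suffices to construct $\Psi'\equiv\Psi$ modulo $z^{m-2L}$ which is $p$-movable to order $m+1$. Repeating the construction then gives a $z$-adically convergent sequence. Its limit is movable, because movability to order $m'$ depends only on a series modulo $z^{m'+L}$.

\smallskip
{\bf Step 1}: {\it Two identities.} Consider
$$E=\kappa\,(z-x)^\nu(y-z)^Np(x)p(y)\,Q(x,y)H_\Psi(x',y',z)$$
modulo $(z^m,s^K,s'^K)$. It is regular in $x'$. By (\ref{qii}) we may exchange the two bilocal fields, so it is also regular in $x$. Setting $x'=z$, so that $y'=z+s'$, gives
$$E|_{x'=z}=(z-x)^\mu(y-z)^\mu\cdot(y'-x)^\nu(y-y')^Np(x)p(y)\,Q(x,y)T_\Psi(z,y').$$
Suppose that $\Psi'$ is a series with $T_\Psi(z,y')\equiv\varpi(z,y')\Psi'(y')$ modulo a monomial ideal $\mathfrak{i}\supset(z^m,s'^K)$ of $\C[z,s']$. Then
\begin{equation}\label{ida} (z-x)^\mu(y-z)^\mu\,\varpi(z,y')\,H_{\Psi'}(x,y,y')\ \text{ is regular in $x$ modulo $(\mathfrak{i},s^K)$.}\end{equation}

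Now set $x=y'$ as well, so that $y=z+s'+s$. Work modulo a monomial ideal of $\C[z,s',s]$ containing $\mathfrak{i}$ and $(s,s')^K$, modulo which $H_{\Psi'}(x,y,y')$ is regular. The value of $E$ is then
$$(z-y')^\mu(y'-z)^\mu\,\varpi(z,y)\,T_{\Psi'}(y',y).$$
We may instead set $x=y'$ first. By (\ref{qiii}), this gives
$$(y'-x')^\mu(z-y')^\mu\,\varpi(y',y)\,H_\Psi(x',y,z).$$
Setting $x'=z$ here and comparing the two results, we obtain, modulo the same ideal,
\begin{equation}\label{idb} (y'-z)^{2\mu}\Big(\varpi(z,y)T_{\Psi'}(y',y)-\varpi(y',y)T_\Psi(z,y)\Big)\equiv0 .\end{equation}

Below, $\partial_z$ is taken with $y'$ and $y$ fixed, and $\partial_{y'}$ with $z$ and $y$ fixed. In a modulus $(z^a,s'^b,s^c)$, the operator $\partial_z$ lowers $a$ and $b$ by one, and $\partial_{y'}$ lowers $b$ and $c$ by one.

\smallskip
{\bf Step 2}: {\it Construction of $\Psi'$.} Apply Step 1 with $\Psi$ in place of $\Psi'$, and $\mathfrak{i}=(z^m,s'^L)$. Since $y'^m\in(z^{m-L},s'^L)$, identity (\ref{idb}) holds modulo $(z^{m-L},s'^L,s^{K-L})$. Dividing by $s'^{2\mu}$ gives
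$$\varpi(z,y)T_\Psi(y',y)\equiv\varpi(y',y)T_\Psi(z,y)\mod(z^{m-L},s'^{L-2\mu},s^{K-L}).$$
Define $\Theta(z,y)=\partial_z^DT_\Psi(z,y)/\partial_z^D\varpi$, where the denominator is the constant $\pm D!$. Applying $\partial_z^D$, and then $\partial_{y'}^D$, we get
$$T_\Psi(y',y)\equiv\varpi(y',y)\Theta(z,y),\qquad\Theta(y',y)\equiv\Theta(z,y).$$
By (\ref{sizeofl}), both congruences hold modulo $(z^{m-2L},s'^2,s^{K-2L})$. Take the constant term in $s'$ of the first and the linear term of the second. This gives
$$T_\Psi(z,y)\equiv\varpi(z,y)\Theta(z,y),\qquad\partial_z\Theta(z,y)\equiv0\mod\big(z^{m-2L},(y-z)^{K-2L}\big).$$

Write $\Theta=\sum\theta_{ij}z^i(y-z)^j$. The second congruence says that, for $i<m-2L$ and $j<K-2L$, the element $i!\,j!\,\theta_{ij}$ depends only on $i+j$. So in this range $\Theta$ agrees with a polynomial $\Psi'(y)$, and
\begin{equation}\label{star} T_\Psi(z,y)\equiv\varpi(z,y)\Psi'(y)\mod\big(z^{m-2L},(y-z)^{7L}\big).\end{equation}
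By (\ref{transport}), $\Theta(z,z)\equiv\Psi(z)$ modulo $z^{m-D}$. Hence $\Psi'\equiv\Psi$ modulo $z^{m-2L}$.

\smallskip
{\bf Step 3}: {\it $\Psi'$ is movable to order $m+1$.} By (\ref{star}), Step 1 applies to $\Psi'$ with $\mathfrak{i}=(z^{m-2L},s'^{7L})$. The polynomial factor in (\ref{ida}) has degree $2\mu+D\leq L$ in $z$ and leading coefficient $\pm1$. We remove it by applying $\partial_z^{2\mu+D}$, with $x$ fixed. Thus $H_{\Psi'}(x,y,y')$ is regular modulo $(z^{m-3L},s'^{6L},s^K)$. It depends on $z$ and $s'$ only through $y'$, so it is regular modulo $(y'^{m+1},s^K)$.

Identity (\ref{idb}) now holds modulo $(z^{m-3L},s'^{6L},s^L)$. This ideal contains $(y-z)^{7L}$, so we may substitute (\ref{star}) into it:
$$(y'-z)^{2\mu}\varpi(z,y)\Big(T_{\Psi'}(y',y)-\varpi(y',y)\Psi'(y)\Big)\equiv0 .$$
The expression in large parentheses does not involve $z$. Applying $\partial_z^{2\mu+D}$ shows that it vanishes modulo $(z^{m-4L},s'^{5L},s^L)$, and hence modulo $(y'^{m+1},s^L)$. This is (\ref{transport}) for $\Psi'$, to order $m+1$. \end{proof}

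\section{The algebra $\cV^G$}

We keep the notation of the previous section, and write $\cB=\cV^G$ and $\cV=\cF/J$.

\begin{lemma}\label{fg} The vertex algebra $\cB$ is finitely generated.\end{lemma}

\begin{proof} By reductivity, $\cB$ is a quotient of $\cF^G$. It is therefore generated by the coefficients of $\Phi(t;z)$, for invariant $t$ of size at most $n_1$. Take $d_*=n_1N$. Let $\cB'$ be the subalgebra generated by the $q^i_l$ with $l<K$, and by those coefficients of these series in which all exponents are less than $L$. The fields $Q^i$ act on $\cB/\cB'$. By Lemmas \ref{model} and \ref{unique}, each of these series $\Phi(t;z)$ vanishes in $\cB/\cB'$. Hence $\cB'=\cB$. \end{proof}

Assume now that $\cV$ is finitely presented. By Lemma \ref{retract}, $J$ is generated by a finite-dimensional $G$-submodule $X$. Let $n_1$, $n'$, $c$ and $e$ be as in Section 3, and put
$$n_*=n_1+n',\qquad d_*=2(n_*+1)N+e,\qquad m_0=(2n_*+5)L .$$
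All polynomials used below have degree at most $d_*$, and $c<L$.

Let $B_1\subset\cB$ be spanned by $1$, the $q^i_l$ with $l<K$, and the coefficients with all exponents less than $m_0+L$ of the series $\Phi(t;z)$, for invariant $t$ of size at most $n_*$. Let $B_0\supset B_1$ be spanned by the products
\begin{equation}\label{table} a_{(m)}b,\qquad a,b\in B_1,\quad m\geq-m_0-K .\end{equation}
Both spaces are finite-dimensional. Define $\cA$ to be the vertex algebra generated by a copy $\sigma(B_0)$ of $B_0$, subject to a locality bound valid for $B_0$ in $\cB$, and to the relations
$$\sigma(1)=1,\qquad\sigma(a)_{(m)}\sigma(b)=\sigma(a_{(m)}b)$$
for the products (\ref{table}). Then $\cA$ is finitely presented, and there is a homomorphism $\pi:\cA\rightarrow\cB$ with $\pi\sigma=\mathrm{id}$. Every linear identity among the products (\ref{table}) which holds in $\cB$ also holds in $\cA$. In particular, the elements $\sigma(q^i_l)$ form a transport system.

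\begin{lemma}\label{lift} Let $t\in(U_{i_1}\otimes\cdots\otimes U_{i_n})^G$, with $n\leq n_*$. There is a series $\tilde\Phi(t;z)$ with coefficients in $\cA$ which has all the properties listed in Lemma \ref{model}, and which agrees with $\sigma\Phi(t;z)$ modulo $(z_1^{5L},\dots,z_n^{5L})$.\end{lemma}

\begin{proof} Call a series {\it good} modulo an ideal if the congruences of Lemma \ref{model} hold modulo that ideal. Let $\Phi^0$ be obtained by applying $\sigma$ to the coefficients of $\Phi(t;z)$ with all exponents less than $m_0+L$, and discarding the rest. By the definition of $\cA$, it is good modulo $(z_1^{m_0},\dots,z_n^{m_0})$.

Suppose that $\Phi^{j-1}$ is good modulo $(z_j^m,\dots,z_n^m)$, where $m=m_0-2(j-1)L$. Write $z=z_j$. Apply Lemma \ref{extend} in the variable $z$, working modulo $(z_{j+1}^m,\dots,z_n^m)$. We obtain a series $\Phi^j$ which, modulo this ideal, is $p_j$-movable in $z$ and congruent to $\Phi^{j-1}$ modulo $z^{m-2L}$. We claim that $\Phi^j$ is good modulo $(z_{j+1}^{m-2L},\dots,z_n^{m-2L})$, and we work modulo this last ideal.

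Let $h$ be either the series $H$ formed from $\Phi^j$ in a variable $z_l\neq z$, or one of the series (\ref{alltypes}). Write it using the variables $x',y'$. In both cases
$$h=(z-x')^N(z-y')^N\,b\Phi^j,$$
where $b$ is the product of some $Q^{i'}(x',y')$ and a polynomial not involving $z$. By (\ref{qi}) and Lemma \ref{stable}, $h$ is movable in $z$ for the polynomial
$$p_j(x)(x-x')^N(x-y')^N .$$
So is its image modulo the series which are regular in $x'$. This image vanishes modulo $z^{m-2L}$, because $\Phi^{j-1}$ is good. By Lemma \ref{unique}, $h$ is regular.

It remains to check (\ref{transport}) in the variable $z_l$. Modulo $s'^L$, we must compare
$$h|_{x'=z_l}\qquad\text{and}\qquad(y'-z_l)^{N+\nu_{i_l}}\,p_l(z_l)^2\,\Phi^j|_{z_l=y'} .$$
The substitution $z_l=y'$ costs at most $L$ orders in $z_l$, which our modulus allows. The first series is movable in $z$ for the polynomial
$$p_j(x)(x-z_l)^N(x-y')^N=p_j(x)|_{z_l=y'}\cdot(x-z_l)^{2N}.$$
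The factor $p_l(z_l)^2$ is $(z-z_l)^{2N}$ times a polynomial not involving $z$. By Lemma \ref{stable}, the second series is movable for the same polynomial. Their difference vanishes modulo $z^{m-2L}$, so it is zero by Lemma \ref{unique}. This proves the claim, and we take $\tilde\Phi=\Phi^n$. \end{proof}

We choose these series for a basis of the invariant tensors of each sequence of types, and extend linearly.

\begin{lemma}\label{check} The series $\tilde\Phi$ satisfy the hypotheses of Lemma \ref{glue}.\end{lemma}

\begin{proof} The difference between $\tilde\Phi(t;z)$ and any of its permuted versions is movable in each variable. So is $(\partial-\sum_i\partial_{z_i})\tilde\Phi$, because $[\partial,Q]=\partial_xQ$ at fixed $s$, and all polynomials in the definition of movability depend only on differences of variables. In both cases the coefficients with all exponents less than $L$ vanish, by the definition of $\cA$. Lemma \ref{unique} gives symmetry and (\ref{transl}).

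Next consider $W(t,t';x')$, defined by (\ref{defw}). The regularity of (\ref{alltypes}) for $\tilde\Phi(t;z)$, together with (\ref{loc}), shows that
$$p'(x)p'(y)\big[Q^i(x,y),Y(\tilde\Phi(t;z),x')\big]=0,\qquad p'(x)=\prod_l(x-x'-z_l)^N .$$
By Lemma \ref{stable}, $W(t,t';x')$ is movable in each $w_j$, for the polynomial $p'(x)\prod_{l\neq j}(x-w_l)^N$. Skew-symmetry gives
$$W(t,t';x')=e^{x'\partial}\,W(t',t;-x'),$$
and $W(t',t;-x')$ is movable in each $z_j$ by the same argument.

By the definition of $\cA$, these series are regular in $x'$ modulo all the $z_j^L$ and $w_j^L$. Apply Lemma \ref{unique} to the image of $W(t',t;-x')$ modulo regular series and the $w_j^L$. We find that this series, and hence $W(t,t';x')$, is regular modulo the $w_j^L$. A second application, to $W(t,t';x')$ in the variables $w_j$, shows that it is regular.

Finally, $W(t,t';0)=W(t',t;0)$ is movable in all its variables, for the same polynomials as $\tilde\Phi(t\otimes t';z,w)$. When $|t|+|t'|\leq n_*$, these two series agree in all exponents less than $L$. They are therefore equal. \end{proof}

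\begin{thm}\label{main} Let $G$ be a reductive group and $\cV$ a nondegenerate $G$-vertex algebra. Then $\cV^G$ is finitely generated, and it is finitely presented if and only if $\cV$ is finitely presented. In particular, this holds whenever $\cV$ is simple, finitely generated and conical, and $G$ preserves the grading.\end{thm}

\begin{proof} Finite generation is Lemma \ref{fg}, and the last sentence follows from Lemma \ref{simple}.

Suppose that $\cV$ is finitely presented. Lemmas \ref{check} and \ref{glue} give a homomorphism $\theta:\cF^G\rightarrow\cA$. By Lemma \ref{unique}, $\pi\tilde\Phi=\Phi$, so $\pi\theta$ is the natural projection $\cF^G\rightarrow\cB$.

Let $\Omega(\tau;z)$ be one of the series in Lemma \ref{ideal}, where we may assume that each factor of $\tau$ in $U$ has a definite type. By (\ref{omega}), $\theta\Omega$ is a sum of coefficients of $w^\alpha$ in polynomial multiples of series $\tilde\Phi$ of size at most $n_*$. By Lemma \ref{stable}, each of these multiples is movable in $z_j$, modulo the $w_l^c$, for the polynomial $x^e\prod_{l\neq j}(x-z_l)^N$. This polynomial does not involve $w$, so $\theta\Omega$ is movable in each $z_j$. Its coefficients with all exponents less than $L$ are obtained by applying $\sigma$ to the corresponding coefficients of $\Omega$ in $\cB$, which are zero. Hence $\theta\Omega=0$.

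By Lemma \ref{ideal}, $\theta$ vanishes on $J^G$, and so it induces a section $\cB\rightarrow\cA$ of $\pi$. By Lemma \ref{retract}, $\cB$ is finitely presented.

Conversely, suppose that $\cV^G$ is finitely presented. Lift the spaces $U_i^\vee$ equivariantly to $\cF$. The conditions of Definition \ref{nondeg} amount to finitely many relations, so there is a finitely generated $G$-stable ideal $J'\subset J$ such that $\cV'=\cF/J'$ is nondegenerate. Let $I=J/J'$. By Lemmas \ref{fg} and \ref{retract}, $I^G$ is a finitely generated ideal of $(\cV')^G$. After enlarging $J'$ by its generators, we may assume that $I^G=0$.

We show that $I=0$, by an argument like those in \cite{DM}. Otherwise $I$ contains an irreducible $G$-module $Z$. By Lemma \ref{free}, $Z$ embeds in some $U_{i_1}\otimes\cdots\otimes U_{i_n}$. So there is a nonzero invariant
$$\sum a_1\otimes\cdots\otimes a_n\otimes v\ \in\ U_{i_1}^\vee\otimes\cdots\otimes U_{i_n}^\vee\otimes Z .$$
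The series $\sum a_1(x_1)\cdots a_n(x_n)v$ has coefficients in $I^G$, so it vanishes. Apply $u_n(z_n)\cdots u_1(z_1)$ with $u_j\in U_{i_j}$. Clear the poles, using the exponent $\nu_{i_j}$ for $z_j-x_j$, and set $z_j=x_j$. The result is a nonzero polynomial times $\sum\prod_j\langle u_j,a_j\rangle v$. Hence this sum vanishes for all $u_1,\dots,u_n$, which is a contradiction. Thus $\cV=\cV'$ is finitely presented. \end{proof}

\section{Null fields, examples and cosets}

Let $\cC$ be a conical vertex algebra, strongly generated by finitely many homogeneous fields. Express their nonnegative products as normally ordered polynomials, and let $\hat\cC$ be the vertex algebra presented by these operator product expansions. By the usual reordering argument \cite{DK}, $\hat\cC$ is spanned by the ordered monomials in the generators and their derivatives. In particular it is conical. The elements of the kernel of $\hat\cC\rightarrow\cC$ are the {\it null fields}. By Lemma \ref{retract}, $\cC$ is finitely presented exactly when they form a finitely generated ideal. Every freely generated conical vertex algebra with finitely many generators is thus finitely presented.

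The following lemma supplies many more examples. For it, we take vertex algebras to be purely even and $\mathbb{Z}$-graded. Recall that $\cC$ is {\it quasi-lisse} if Zhu's Poisson algebra $\cC/C_2(\cC)$ is finitely generated and its spectrum has finitely many symplectic leaves.

\begin{lemma}\label{ql} A conical, conformal, quasi-lisse vertex algebra $\cC$ is finitely presented.\end{lemma}

\begin{proof} Choose finitely many strong generators, including the conformal vector. By Hilbert's basis theorem, there is a quotient $\cC'$ of $\hat\cC$ by finitely many homogeneous null fields which has the same Poisson algebra as $\cC$. Then $\cC'$ is conical, conformal and quasi-lisse. Arakawa and Kawasetsu \cite{AK} proved that such an algebra has only finitely many simple ordinary modules. Choose $d$ larger than all integers which occur as their lowest weights.

Let $I$ be the kernel of $\cC'\rightarrow\cC$, and let $I'$ be the ideal generated by its components of weight at most $d$. If $I/I'$ were nonzero, it would have a simple ordinary subquotient of integral lowest weight greater than $d$. Hence $I=I'$. \end{proof}

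\begin{cor}\label{examples} The orbifold $\cV^G$ is finitely presented in each of the following cases, where $G$ is any reductive group of grading-preserving automorphisms.
\begin{enumerate}
\item $\cV$ is simple, conical, and freely generated by finitely many fields. This includes the free field algebras, and the universal $\cW$-superalgebras $\cW^k(\mathfrak{g},f)$ whenever they are simple.
\item $\cV=V^k(\mathfrak{g})$, where $\mathfrak{g}$ is a finite-dimensional Lie superalgebra with a nondegenerate even invariant form, and $k\neq0$.
\item $\cV$ is simple, conical, conformal and quasi-lisse, for example $C_2$-cofinite.
\end{enumerate}
If $\cV^G$ has a finite strong generating set, then all null fields among these generators are consequences of finitely many.\end{cor}

\begin{proof} In each case $\cV$ is finitely presented. It is nondegenerate by Lemma \ref{simple} in cases (1) and (3). In case (2), take $U_1=U_1^\vee=\mathfrak{g}$ and $\nu_1=2$. Now apply Theorem \ref{main}. \end{proof}

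Finite presentation also passes from an orbifold to its deformations.

\begin{lemma}\label{deform} Let $O$ be a localization of the coordinate ring of a smooth irreducible affine curve. Let $\cC$ be a $\frac12\mathbb{Z}_{\geq0}$-graded vertex algebra over $O$, with $\cC_0=O$ and each $\cC_\Delta$ finitely generated and projective. If one fibre of $\cC$ is strongly finitely generated and finitely presented, then all but countably many fibres are.\end{lemma}

\begin{proof} Lift the strong generators of the given fibre. By Nakayama's lemma, they strongly generate $\cC$ over the local ring at that point. The operator product expansions, and a finite homogeneous generating set of null fields, lift to relations over this local ring. After shrinking the curve, they are defined over $O$.

Let $\cC'$ be the vertex algebra over $O$ which they present. It is spanned by ordered monomials, so each $\cC'_\Delta$ is a finitely generated $O$-module. The map $\cC'_\Delta\rightarrow\cC_\Delta$ is an isomorphism on the given fibre, and its target is projective. It is therefore an isomorphism away from finitely many points. There are only countably many weights. \end{proof}

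Creutzig and Linshaw \cite{CLI,CLII} consider the coset of $\cW^k(\mathfrak{g},f)$ by an affine subalgebra whose zero modes integrate to an action of a reductive group. They show that, for all but countably many $k$, these cosets are the fibres of a family as in Lemma \ref{deform}. The fibre at $k=\infty$ is a reductive orbifold of a free field algebra, and is strongly finitely generated. Corollary \ref{examples} and Lemma \ref{deform} now give the following.

\begin{cor} These affine cosets of $\cW^k(\mathfrak{g},f)$ are finitely presented for all but countably many $k$.\end{cor}

The presentation constructed in Section 5 is explicit, but it is far from minimal. It would be interesting to describe the minimal relations of $\cV^G$ in terms of $G$ and those of $\cV$. We also do not know whether every simple, strongly finitely generated conical vertex algebra is finitely presented. By Theorem \ref{main}, a reductive orbifold can be a counterexample only if the original algebra already is one.

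\end{document}
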